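\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dH}{\dot H}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathrm{h}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\nT}[1]{\left\|#1\right\|_{L^2_T}}

\begin{document}
\title[The Sobolev threshold for rotating fluids]{The optimal Sobolev threshold for the three-dimensional rotating Navier--Stokes equations}
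\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a Sobolev perturbation of a viscous fluid in rigid rotation with speed $\Om$ may be if it is to stay uniformly bounded. The condition $\|u_0\|_{\dH^s}\le c|\Om|^{\frac12(s-\frac12)}$, established by Koh--Lee--Takada for $1/2<s<9/10$, is shown to give a global solution with uniform bounds for all $1/2\le s\le 3/2$, including the endpoint. It suffices to impose the condition on each dyadic block separately. The range is optimal, since norm inflation occurs in $\dH^s$ for every $s>3/2$. The proof uses no Strichartz estimate. It rests on an interaction Morawetz estimate for inertial waves that is stable under transport, and on the fact that two such waves with the same group velocity do not interact.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper concerns a viscous incompressible fluid that fills $\R^3$ and is observed in a uniformly rotating frame:
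\begin{equation}\label{eq:NSC}
\begin{cases}
\partial_tu-\Delta u+\Om e_3\times u+u\cdot\nabla u+\nabla P=0, & t>0,\ x\in\R^3,\\
\div u=0, & t\ge0,\ x\in\R^3,\\
u(0,x)=u_0(x), & x\in\R^3.
\end{cases}
\end{equation}
The unknowns are the velocity $u$ and the pressure $P$. The datum $u_0$ is real and divergence-free, $e_3=(0,0,1)$, and $\Om\neq0$ is the speed of rotation. Fast rotation is known to give global regularity for large data. This goes back to Babin--Mahalov--Nicolaenko \cite{BMN} on tori and to Chemin--Desjardins--Gallagher--Grenier \cite{CDGG} in the whole space. For smallness conditions that are uniform in $\Om$, see \cite{HS,GSY}. For smooth and spatially localized data with little or no viscosity, see \cite{GPW,RT,Ko}. For the large time behavior, see \cite{AKL,Yos,FLX}.

Our subject is the quantitative relation between $u_0$ and $\Om$ when no localization is assumed. The system is invariant under
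\begin{equation}\label{eq:scaling}
u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x),\qquad \Om\mapsto\lambda^2\Om,
\end{equation}
so a scale-invariant size condition in $\dH^s(\R^3)$ has the form
\begin{equation}\label{eq:size}
\n{u_0}_{\dH^s}\le c\,|\Om|^{\frac12(s-\frac12)}.
\end{equation}
The larger $s$ is, the stronger the conclusion, because more is allowed at the frequencies below $|\Om|^{1/2}$. Iwabuchi--Takada \cite{IT} proved that \eqref{eq:size} gives a global solution when $1/2<s<3/4$. Koh--Lee--Takada \cite{KLT} extended the range to $1/2<s<9/10$, which is the one used in recent work such as \cite{Yos}. For finite-energy velocities in $H^s$ with $1/2<s<3/2$, global solutions under fast rotation appear in the work of Kim \cite{Kim} on the rotating MHD system. The general question of how the admissible size depends on rotation and viscosity is formulated by Ko \cite{Ko}.

These works on \eqref{eq:size} rely on the dispersion of the group $e^{it\Om D_3/|D|}$, whose frequency-localized kernel decays like $|\Om t|^{-1}$. A Strichartz estimate with time exponent $q$ gains $|\Om|^{-1/q}$ and corresponds to $s=1/2+2/q$. The decay rate gives such estimates only for $q>2$, that is, for $s<3/2$. To our knowledge, it has remained open whether $s=3/2$ can be reached, and whether the restriction on $s$ comes from the method or from the equations. \emph{We show that the endpoint $s=3/2$ holds without any loss, and that the uniform bounds fail for every larger $s$.}

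Let $P_N$, $N\in2^{\Z}$, be the Littlewood--Paley projections, and define
\[
\n{f}_{\X_\Om}:=\sup_{N\in2^{\Z}}\frac{N^{3/2}}{(|\Om|+N^2)^{1/2}}\n{P_Nf}_{L^2}.
\]
This is the norm of $\dot B^{1/2}_{2,\infty}$ at frequencies above $|\Om|^{1/2}$, and $|\Om|^{-1/2}$ times the norm of $\dot B^{3/2}_{2,\infty}$ below. Our first result reads as follows.

\begin{thm}\label{thm:main}
For every $s_0\ge2$ there are positive constants $\eps_0$ and $C$ with the following property. Let $\Om\ne0$ and $1/2\le r<3/2$, and let $u_0\in\dH^r(\R^3)$ satisfy $\div u_0=0$ and
\[
\n{u_0}_{\X_\Om}\le\eps_0 .
\]
Then \eqref{eq:NSC} has a unique solution $u\in C([0,\infty);\dH^r)\cap L^2(0,\infty;\dH^{r+1})$. It satisfies $\sup_{t\ge0}\n{u(t)}_{\X_\Om}\le C\n{u_0}_{\X_\Om}$ and
\begin{equation}\label{eq:Hs}
\n{u}_{L^\infty(0,\infty;\dH^s)}+\n{u}_{L^2(0,\infty;\dH^{s+1})}\le C\n{u_0}_{\dH^s}
\end{equation}
for every $s\in[1/2,s_0]$ for which the right-hand side is finite.
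\end{thm}

The assumption $u_0\in\dH^r$ is only qualitative. It fixes the class in which the solution lives, and the size of $u_0$ in $\dH^r$ plays no role. In Sobolev spaces we obtain the following.

\begin{thm}\label{thm:sob}
There are absolute constants $c,C>0$ such that the following holds for all $1/2\le s\le3/2$ and $\Om\neq0$. Let $u_0\in\dH^s(\R^3)$ be divergence-free and satisfy \eqref{eq:size}. If $s=3/2$, assume also that $u_0\in\dH^r$ for some $1/2\le r<3/2$. Then \eqref{eq:NSC} has a global solution, unique in the class of Theorem \ref{thm:main}, and \eqref{eq:Hs} holds.
\end{thm}

\begin{rem}
Thus $|\Om|\ge C\|u_0\|_{\dH^{3/2}}^2$ suffices for global regularity, whereas \cite{KLT} requires a power of the norm larger than $5$. With a viscosity $\nu$, the condition becomes $\|u_0\|_{\dH^{3/2}}\le c\sqrt{\nu|\Om|}$. For $u_0\in\dH^{1/2}$ we have $\|u_0\|_{\X_\Om}\to0$ as $|\Om|\to\infty$. Hence Theorem \ref{thm:main} also gives an explicit rotation speed in the large data theorem of \cite{IT}.
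\end{rem}

Our last theorem shows that neither the range of $s$ nor the power $|\Om|^{1/2}$ can be improved.

\begin{thm}\label{thm:sharp}
In each of the following statements, $u_0\in C_c^\infty(\R^3)$ is divergence-free and nonzero, and the solution $u$ of \eqref{eq:NSC} is smooth on $[0,T]$.
\begin{itemize}
\item[(1)] Let $s>3/2$, $\Om\ne0$ and $0<\delta<1$. There exist $u_0$ and $T$ such that
\[
\n{u_0}_{\dH^s}\le\delta,\qquad \n{u(T)}_{\dH^s}\ge\delta^{-1}.
\]
\item[(2)] Let $s\ge3/2$ and $G\ge1$. There is a constant $C=C(s,G)$ such that, for every $|\Om|\ge1$, there exist $u_0$ and $T$ with
\[
\n{u_0}_{H^s}\le C|\Om|^{\frac12},\qquad \n{u(T)}_{\dH^s}\ge G\n{u_0}_{H^s}.
\]
\end{itemize}
\end{thm}

\begin{rem}
For $s\ge1/2$, the zero solution of \eqref{eq:NSC} is therefore Lyapunov stable in $\dH^s$ if and only if $s\le3/2$. In every $H^s$ with $s\ge3/2$, the threshold for uniformly bounded amplification is of order exactly $|\Om|^{1/2}$ as $|\Om|\to\infty$. Theorem \ref{thm:sharp} concerns the growth of norms. It does not assert that singularities form above the threshold.
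\end{rem}

Let us explain heuristically where the norm of $\X_\Om$ comes from. A wave of frequency $N\ll|\Om|^{1/2}$ is dissipated in time $N^{-2}$. During this time the rotation has no effect on the layer
\[
\{\xi\ ;\ |\xi|\simeq N,\ |\xi_3|\lesssim N^3/|\Om|\},
\]
whose measure is $N^5/|\Om|$. By the Bernstein inequality, a wave in this layer has Reynolds number at most $N^{3/2}|\Om|^{-1/2}\|P_Nu\|_{L^2}$. Theorem \ref{thm:main} says that it is enough to keep this number small for each $N$. Theorem \ref{thm:sharp} is proved with data concentrated in the layer.

There are two difficulties at the endpoint. First, no Strichartz estimate with $q=2$ is available. Second, every low frequency block of $u$ may have size $\eps_0|\Om|^{1/2}$ in $L^\infty$, and these bounds cannot be summed. We therefore keep the transport by low frequencies in the linear operator, and we decompose each pair of waves according to the distance $\rho$ between their group velocities. A Morawetz argument, which is insensitive to the transport, loses a negative power of $\rho$. This loss is exactly repaid by the measure of the set of frequencies with a prescribed group velocity, so that each dyadic layer makes a bounded contribution, up to a logarithm. The layers can then be summed, because two waves with equal group velocities either both have vertical wave vectors or form a Beltrami field, and in both cases their interaction vanishes.

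Several ingredients have precedents. Interaction Morawetz functionals were introduced in \cite{CKSTT} and used for bilinear estimates in \cite{PV}. Their use inside a bootstrap argument for paradifferential flows is due to Ifrim--Tataru \cite{IfT}, and frequency envelopes come from \cite{Tao}. The Whitney decomposition follows \cite{TVV}, and the helical structure of the nonlinearity is classical \cite{Wal}. Fujii--Li--Xu \cite{FLX} balanced the degeneracy of $\xi_3/|\xi|$ against the measure of the layers where it occurs in order to obtain sharp $L^p$ decay rates. Lemma \ref{lem:measure} expresses a similar balance in velocity space. Theorem \ref{thm:sharp} uses the mixing of the third component by a planar flow, as in \cite{BT,Luo}, together with a slow vertical modulation as in \cite{CG}.

Section \ref{sec:pre} fixes the notation and describes the group velocity. Section \ref{sec:lin} contains the bilinear estimate and the decomposition in velocity space. The three theorems are proved in Section \ref{sec:non}.

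\section{Preliminaries}\label{sec:pre}
\subsection{Littlewood--Paley theory and standard facts}
The letters $H,J,K,L,M,N$ denote elements of $2^{\Z}$. Let $\phi\ge0$ be smooth, radial and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_N\phi(\xi/N)=1$ for $\xi\ne0$. We put
\[
u_N=P_Nu=\phi(D/N)u,\qquad u_{\le L}=\sum_{H\le L}u_H,\qquad u_{>L}=u-u_{\le L}.
\]
We also fix a smooth radial $\widetilde\phi$ that is supported in $\{1/4\le|\xi|\le4\}$ and equals $1$ on $\{1/3\le|\xi|\le3\}$. We write $\xi=(\xi_\h,\xi_3)$, $f^h(x)=f(x+h)$ and $H^\infty=\bigcap_kH^k$. The convolution kernel of $m(D)$ is $\check m$, the Helmholtz projection is $\PP$, and $L^2_T=L^2((0,T)\times\R^3)$.

We recall two classical facts. The first is proved as for the Navier--Stokes equations, since the Coriolis term drops out of all $H^k$ energy estimates; see \cite{CDGG}. It holds for any positive viscosity.

\begin{lemm}\label{lem:local}
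For divergence-free $u_0\in H^\infty$, the system \eqref{eq:NSC} has a unique maximal solution $u\in C^1([0,T^*);H^\infty)$, and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. If $T^*<\infty$, then $\|u(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{lemm}

\begin{lemm}[{\cite[Corollary 2.55]{BCD}}]\label{lem:prod}
For $0<q<3/2$ we have $\|fg\|_{\dH^{2q-3/2}}\le C_q\|f\|_{\dH^q}\|g\|_{\dH^q}$.
\end{lemm}

\subsection{Inertial waves and their group velocity}
For $\sigma\in\{\pm1\}$ let
\[
\Pi_\sigma(\xi)z=\frac12\Big(\PP(\xi)z+\sigma i\frac{\xi}{|\xi|}\times z\Big),\qquad \omega_\sigma(\xi)=-\sigma\frac{\xi_3}{|\xi|}.
\]
The $\Pi_\sigma$ are orthogonal projections with $\Pi_++\Pi_-=\PP$ and $\curl\Pi_\sigma=\sigma|D|\Pi_\sigma$. For divergence-free $u$ we have $\curl(e_3\times u)=-\partial_3u$. Hence \eqref{eq:NSC} with $\Om=1$ becomes
\begin{equation}\label{eq:helical}
(\partial_t+i\omega_\sigma(D)-\Delta)\Pi_\sigma u=-\Pi_\sigma(u\cdot\nabla u).
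\end{equation}
The group velocity is
\[
v_\sigma(\xi):=\nabla\omega_\sigma(\xi)=\sigma\frac{(\xi_3\xi_\h,-|\xi_\h|^2)}{|\xi|^3}.
\]
With $\mu(v):=-v_3/|v|^2$, it satisfies
\begin{equation}\label{eq:v}
|v_\sigma(\xi)|=\frac{|\xi_\h|}{|\xi|^2},\qquad \mu(v_\sigma(\xi))=\sigma|\xi|\quad\text{if }\xi_\h\neq0.
\end{equation}
Thus, off the vertical axis, the group velocity determines the eigenvalue of $\curl$.

The Jacobian of $v_\sigma$ vanishes on the vertical axis and on the plane $\xi_3=0$. The following bound is uniform up to both sets.

\begin{lemm}\label{lem:measure}
For all $K$, all $\rho>0$ and all $a\in\R^3$,
\[
\big|\{\xi\ ;\ K/4\le|\xi|\le4K,\ |v_\sigma(\xi)-a|\le\rho\}\big|\le C\rho^2K^5 .
\]
\end{lemm}
\begin{proof}
By homogeneity we may take $K=1$. Write $\xi=k(\sin\vartheta\,e_\varphi,\cos\vartheta)$ with $e_\varphi=(\cos\varphi,\sin\varphi)$. Then
\[
v_\sigma=\sigma k^{-1}\sin\vartheta\,(\cos\vartheta\,e_\varphi,-\sin\vartheta).
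\]
On the cap $\vartheta\le\pi/6$ we fix $k$. The map that sends $(\vartheta,\varphi)$ to the horizontal part of $v_\sigma$ is injective off the pole. Its area element is $k^{-2}\sin\vartheta\cos\vartheta\cos2\vartheta\,d\vartheta d\varphi\gtrsim\sin\vartheta\,d\vartheta d\varphi$. Hence the set meets each sphere, within the cap, in area $O(\rho^2)$. The cap $\vartheta\ge5\pi/6$ is treated in the same way.

For $\pi/6\le\vartheta\le5\pi/6$ we fix $\varphi$. Then $v_\sigma$ lies in a fixed plane, in which it has polar coordinates $(k^{-1}\sin\vartheta,\vartheta)$. This map is injective, with area element $k^{-3}\sin^2\vartheta\,dkd\vartheta\gtrsim dkd\vartheta$. Hence each section has area $O(\rho^2)$. Integrating in the remaining variable proves the lemma.
\end{proof}

\section{Linear analysis}\label{sec:lin}
In this section $\Om=1$, and all implicit constants are absolute. We write
\[
S_\sigma(K,a,\rho):=\{\xi\ ;\ K/2\le|\xi|\le2K,\ |v_\sigma(\xi)-a|\le2\rho\}.
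\]

\subsection{Bilinear estimates in the presence of a drift}
\begin{df}
A \emph{drift} is a real divergence-free field $W\in C([0,T];W^{1,\infty})$. Let $f\in C^1([0,T];L^2)$ be scalar or vector-valued, with Fourier support in $\{K/2\le|\xi|\le2K\}$. We set
\[
\n{f}_{Z(K,\sigma,W)}:=\n{f(0)}_{L^2}+K^{-1}\nT{(\partial_t+i\omega_\sigma(D)+W\cdot\nabla-\Delta)f}.
\]
\end{df}
Since $i\omega_\sigma(D)+W\cdot\nabla$ is skew-symmetric, the energy inequality gives
\begin{equation}\label{eq:energy}
\n{f}_{L^\infty(0,T;L^2)}+K\nT{f}\lesssim\n{f}_{Z(K,\sigma,W)}.
\end{equation}
The main estimate of this section is the following.

\begin{thm}\label{thm:bil}
Let $M\le N\le1$, $0<\rho\le1/M$ and $\kappa=\min\{1,\rho N\}$, and let $a,b\in\R^3$ satisfy $|a-b|\ge12\rho$. Let $W,W'$ be drifts with
\begin{equation}\label{eq:drift}
|W(t,x)-W'(t,y)|\le\log(3/M)+M^6|x-y|\qquad\text{for all }t,x,y.
\end{equation}
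If $\widehat f(t)$ is supported in $S_\sigma(M,a,\rho)$ and $\widehat g(t)$ in $S_{\sigma'}(N,b,\rho)$ for all $t$, then
\[
\nT{\,|f||g|\,}\lesssim M^{\frac32}\log(3/\kappa)\n{f}_{Z(M,\sigma,W)}\n{g}_{Z(N,\sigma',W')}.
\]
\end{thm}
\begin{proof}
We normalize the two norms on the right to be $1$.

\smallskip\noindent
{\it Step 1. The case $\rho\le\log(3/M)$.}
Lemma \ref{lem:measure} and \eqref{eq:energy} give $\|f\|_{L^\infty_{t,x}}\lesssim\rho M^{5/2}$ and $\|g\|_{L^2_T}\lesssim N^{-1}$. So it suffices to show that $\rho M/N\lesssim\log(3/\kappa)$. If $\rho\le N^{-1/2}$, then $\kappa\le N^{1/2}$ and
\[
\frac{\rho M}N\le\frac MN\Big(\log\frac NM+\log\frac3N\Big)\le1+2\log\frac3\kappa.
\]
If $\rho>N^{-1/2}$, then $\rho M/N\le\rho^3M\le M\log^3(3/M)\lesssim1$.

From now on we assume $\log(3/M)<\rho\le1/M$. In particular $\rho>1$.

\smallskip\noindent
{\it Step 2. The two-particle equation.}
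Fix a real Schwartz function $\psi_0$ with $\psi_0\ge1$ on the unit ball and with $\widehat{\psi_0}$ supported in the unit ball. Let $\delta=c_1M^3$ and $\psi(z)=\psi_0(\delta z)$, and define
\[
\Phi(t,x,y):=\psi(x-y)\,f(t,x)\otimes g(t,y).
\]
We have $|\nabla v_\sigma(\xi)|\lesssim|\xi|^{-2}$. So for a small absolute constant $c_1$, every point $(\xi,\eta)$ of the Fourier support of $\Phi$ satisfies
\begin{equation}\label{eq:supp}
\tfrac13<\tfrac{|\xi|}M<3,\quad \tfrac13<\tfrac{|\eta|}N<3,\quad |v_\sigma(\xi)-a|\le3\rho,\quad |v_{\sigma'}(\eta)-b|\le3\rho.
\end{equation}
Let $\Lambda(\xi,\eta)=\widetilde\phi(\xi/M)\omega_\sigma(\xi)+\widetilde\phi(\eta/N)\omega_{\sigma'}(\eta)$. The operator $\Lambda(D)$ is the sum of a convolution in $x$ and a convolution in $y$. Their kernels $k_1,k_2$ satisfy
\begin{equation}\label{eq:moments}
\int_{\R^3}|p|^j|k_i(p)|\,dp\lesssim M^{-j},\qquad 0\le j\le4.
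\end{equation}
Put $F=(\partial_t+i\omega_\sigma(D)+W\cdot\nabla)f$, and define $G$ from $g$ in the same way. By \eqref{eq:energy}, $\|F\|_{L^2_T}\lesssim M$ and $\|G\|_{L^2_T}\lesssim N$. We have
\[
\partial_t\Phi+i\Lambda(D)\Phi+\big(W(x)\cdot\nabla_x+W'(y)\cdot\nabla_y\big)\Phi=E,
\]
where
\[
E=\psi\,(F\otimes g+f\otimes G)+\Big(i[\Lambda(D),\psi]+(W(x)-W'(y))\cdot(\nabla\psi)(x-y)\Big)f\otimes g .
\]
By \eqref{eq:moments} and \eqref{eq:drift}, the operator in the large parentheses has norm $O(\delta/M+\rho\delta+M^6)=O(M^2)$ on $L^2(\R^6)$. Set $\mathcal N(t)=\|f(t)\|_{L^2}\|g(t)\|_{L^2}$. Then \eqref{eq:energy} yields
\begin{equation}\label{eq:errors}
M^2\int_0^T\mathcal N^2\,dt\lesssim1,\qquad\int_0^T\n{E}_{L^2}\n{\Phi}_{L^2}dt\lesssim1.
\end{equation}

\smallskip\noindent
{\it Step 3. The Morawetz estimate.}
Let $R=C_1/(\rho M^2)$, where $C_1\ge1$ will be chosen below. Note that $R\ge1/M$. Put
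\[
e=\frac{a-b}{|a-b|},\quad X=e\cdot(x-y),\quad \zeta(X)=\arctan\frac XR,\quad \beta(X)=\Big(1+\frac{X^2}{R^2}\Big)^{-\frac12}.
\]
The functional $I(t)=\int_{\R^6}\zeta|\Phi|^2$ is $O(1)$. Since $\zeta'=\beta^2/R$ and the drifts are divergence-free,
\begin{equation}\label{eq:Iprime}
I'=\langle i[\Lambda(D),\zeta]\Phi,\Phi\rangle+\frac1R\int_{\R^6}e\cdot(W(x)-W'(y))\,\beta^2|\Phi|^2+2\operatorname{Re}\langle\zeta E,\Phi\rangle .
\end{equation}
We have $|\zeta''|\le\beta^2/R^2$ and $\beta(X')\le(1+|X-X'|/R)\beta(X)$. Therefore
\[
|\zeta(X+q)-\zeta(X)-q\zeta'(X)|\le\frac{q^2}{R^2}\Big(1+\frac{|q|}R\Big)^2\beta(X)\beta(X+q).
\]
We insert this expansion in the kernel of the commutator and use \eqref{eq:moments}. With $V=e\cdot(\nabla_\xi-\nabla_\eta)\Lambda$, we obtain
\[
\Big|\langle i[\Lambda(D),\zeta]\Phi,\Phi\rangle-\frac1R\langle\beta V(D)\Phi,\beta\Phi\rangle\Big|\le\frac{C}{R^2M^2}\n{\beta\Phi}_{L^2}^2 .
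\]

By \eqref{eq:supp}, $V(D)\Phi=|a-b|\Phi+V_0(D)\Phi$, where $V_0$ is the function $V-|a-b|$ truncated at the levels $\pm6\rho$. The function $V_0$ has Lipschitz constant $O(M^{-2})$, so $[V_0(D),X]$ has norm $O(M^{-2})$ on $L^2$. Let $\Psi=(1+iX/R)^{-1}\Phi$, so that $|\Psi|=\beta|\Phi|$. From
\[
V_0(D)\Phi=(1+iX/R)V_0(D)\Psi+\frac iR[V_0(D),X]\Psi
\]
we get $\|\beta V_0(D)\Phi\|_{L^2}\le(6\rho+CR^{-1}M^{-2})\|\beta\Phi\|_{L^2}$.

By \eqref{eq:drift}, the second term of \eqref{eq:Iprime} is bounded in modulus by
\[
\frac\rho R\n{\beta\Phi}_{L^2}^2+\frac{CM^6}{R\delta}\mathcal N^2\le\frac\rho R\n{\beta\Phi}_{L^2}^2+CM^2\mathcal N^2 .
\]
Since $|a-b|\ge12\rho$ and $R^{-1}M^{-2}=\rho/C_1$, we arrive at
\[
I'\ge\frac\rho R\Big(5-\frac C{C_1}\Big)\n{\beta\Phi}_{L^2}^2-CM^2\mathcal N^2-C\n E_{L^2}\n\Phi_{L^2},
\]
with $C$ independent of $C_1$. We now fix $C_1$ large and integrate in time. By \eqref{eq:errors},
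\begin{equation}\label{eq:morawetz}
\int_0^T\n{\beta\Phi}_{L^2}^2dt\lesssim\frac R\rho\lesssim(\rho M)^{-2}.
\end{equation}

\smallskip\noindent
{\it Step 4. Restriction to the diagonal.}
Let $m(\xi)=\widetilde\phi(\xi/M)\widetilde\chi((v_\sigma(\xi)-a)/\rho)$, where $\widetilde\chi$ is a bump function equal to $1$ on $\{|v|\le2\}$. Then $f=m(D)f$ and $|\nabla m|\lesssim R$. Lemma \ref{lem:measure} and the Plancherel theorem give $\int(1+|p|^2/R^2)|\check m(p)|^2dp\lesssim\rho^2M^5$. By the Cauchy--Schwarz inequality,
\[
|f(t,y)|^2\lesssim\rho^2M^5\int_{\R^3}\frac{|f(t,x)|^2}{1+|x-y|^2/R^2}\,dx .
\]
Considering $|x-y|\le1/\delta$ and $|x-y|>1/\delta$ separately, we see that the weight $(1+|x-y|^2/R^2)^{-1}$ is at most $\beta^2\psi^2+(R\delta)^2$. Moreover $R\delta\lesssim M/\rho$. We multiply by $|g(t,y)|^2$ and integrate. By \eqref{eq:morawetz} and \eqref{eq:errors},
\[
\nT{\,|f||g|\,}^2\lesssim\rho^2M^5\big((\rho M)^{-2}+\rho^{-2}\big)\lesssim M^3 .\qedhere
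\]
\end{proof}

\subsection{Decomposition in velocity space}
We call a smooth matrix-valued symbol $n$ \emph{regular at frequency $K$} if $|\nabla^kn|\lesssim K^{-k}$ on $\{K/2\le|\xi|\le2K\}$ for $0\le k\le3$.

\begin{lemm}\label{lem:whitney}
Let $M\le N$ and $\sigma,\sigma'\in\{\pm1\}$. For dyadic $\rho\le1/M$, set
\[
\kappa=\min\{1,\rho N\},\qquad \theta=M\rho/\kappa=\max\{\rho M,M/N\}.
\]
There are index sets $\mathcal A_\rho$ with $\#\mathcal A_\rho\lesssim\kappa^{-3}$ and smooth functions $p_\alpha,q_\alpha\ge0$, $\alpha\in\mathcal A_\rho$, with the following properties.
\begin{itemize}
\item[(1)] For almost every $(\xi,\eta)$,
\[
\phi(\xi/M)\phi(\eta/N)=\sum_{\rho\le1/M}\sum_{\alpha\in\mathcal A_\rho}p_\alpha(\xi)q_\alpha(\eta).
\]
\item[(2)] We have $\supp p_\alpha\subset S_\sigma(M,a_\alpha,\rho)$ and $\supp q_\alpha\subset S_{\sigma'}(N,b_\alpha,\rho)$ with $12\rho\le|a_\alpha-b_\alpha|\le36\rho$. Also $\sum_{\alpha\in\mathcal A_\rho}(p_\alpha^2+q_\alpha^2)\lesssim1$.
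\item[(3)] If $n$ and $n'$ are regular at frequencies $M$ and $N$ respectively, then
\[
\int|y|\,|(np_\alpha)^\vee|\,dy\lesssim\frac{\kappa^{-3}}{\theta M},\qquad\int|y|\,|(n'q_\alpha)^\vee|\,dy\lesssim\frac{\kappa^{-3}}{N}.
\]
\item[(4)] There is an absolute constant $\kappa_0>0$ such that, if $\kappa\le\kappa_0$, each $\alpha\in\mathcal A_\rho$ is of one of two types.
\begin{itemize}
\item[(A)] $|\xi_\h|\lesssim\kappa^{1/4}|\xi|$ on $\supp p_\alpha\cup\supp q_\alpha$.
\item[(B)] $M\ge N/4$, and there is $\mu_\alpha\in\R$ such that
\[
\big|\sigma|\xi|-\mu_\alpha\big|+\big|\sigma'|\eta|-\mu_\alpha\big|\lesssim\kappa^{1/2}N
\]
for all $\xi\in\supp p_\alpha$ and $\eta\in\supp q_\alpha$.
\end{itemize}
\end{itemize}
\end{lemm}
\begin{proof}
Take $\chi\ge0$ in $C_c^\infty((-1,1)^3)$ with $\sum_{j\in\Z^3}\chi(v-j)=1$. Put $\chi_j^\rho(v)=\chi(v/\rho-j)$ and
\[
\Theta_\rho(v,v')=\sum_{|j-j'|\le12}\chi_j^\rho(v)\chi_{j'}^\rho(v').
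\]
Then $\Theta_\rho=1$ for $|v-v'|\le8\rho$, and $\Theta_\rho=0$ for $|v-v'|\ge16\rho$. Hence
\[
\Theta_{2\rho}-\Theta_\rho=\Theta_{2\rho}(1-\Theta_\rho)=\sum_{|i-i'|\le12,\ |j-j'|>12}(\chi_i^{2\rho}\chi_j^\rho)(v)\,(\chi_{i'}^{2\rho}\chi_{j'}^\rho)(v').
\]
For $\alpha=(i,j,i',j')$ in this sum, set $a_\alpha=\rho j$, $b_\alpha=\rho j'$ and
\[
p_\alpha(\xi)=\phi(\xi/M)(\chi_i^{2\rho}\chi_j^\rho)(v_\sigma(\xi)),\qquad q_\alpha(\eta)=\phi(\eta/N)(\chi_{i'}^{2\rho}\chi_{j'}^\rho)(v_{\sigma'}(\eta)).
\]
Let $\mathcal A_\rho$ consist of those $\alpha$ for which neither function vanishes identically. For these, $|j-2i|\le6$ and $|j'-2i'|\le6$, and (2) follows. Since $|v_{\sigma'}|\le2/N$ on $\supp q_\alpha$, we have
\begin{equation}\label{eq:centres}
|a_\alpha|+|b_\alpha|\lesssim\rho+1/N\lesssim\rho/\kappa ,
\end{equation}
which gives $\#\mathcal A_\rho\lesssim\kappa^{-3}$. On the two annuli we have $|v_\sigma(\xi)-v_{\sigma'}(\eta)|\le4/M$, so $\Theta_{2/M}=1$ there. The set where $v_\sigma(\xi)=v_{\sigma'}(\eta)$ is null by Lemma \ref{lem:measure}. So (1) follows by telescoping.

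To prove (3), note that \eqref{eq:v} and \eqref{eq:centres} give $|\xi_\h|\lesssim\theta M$ on $\supp p_\alpha$. In the variable $z$ defined by $\xi=M(\theta z_\h,z_3)$, the support of $p_\alpha$ lies in a fixed ball, and
\[
\frac{v_\sigma(\xi)}\rho=\frac\sigma\kappa\cdot\frac{(z_3z_\h,-\theta|z_\h|^2)}{(\theta^2|z_\h|^2+z_3^2)^{3/2}},
\]
where the denominator is at least $1/8$. As a function of $z$, the symbol $np_\alpha$ therefore has $H^3$ norm $O(\kappa^{-3})$. We apply the inequality $\int|y||\check m|\,dy\lesssim\|m\|_{H^3}$ and undo the scaling, which costs at most $(\theta M)^{-1}$. For $q_\alpha$ we use the scaling $\eta=Nz$ and the bound $(\rho N)^{-1}\le\kappa^{-1}$.

For (4), let $\kappa\le\kappa_0<1$, so that $\rho=\kappa/N$. The group velocities on both supports lie within $38\rho$ of $a_\alpha$. If $|a_\alpha|\le\kappa^{1/4}/N$, then (A) follows from \eqref{eq:v}. Otherwise $38\rho\le|a_\alpha|/2$ for small $\kappa_0$. In that case $\mu$ varies by $O(\rho|a_\alpha|^{-2})=O(\kappa^{1/2}N)$ on the ball $\{|v-a_\alpha|\le38\rho\}$. By \eqref{eq:v}, the inequality in (B) holds with $\mu_\alpha=\mu(a_\alpha)$. If $M\le N/8$, then $|\eta|-|\xi|\ge N/4$, which contradicts this inequality for small $\kappa_0$. Hence $M\ge N/4$.
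\end{proof}

\section{Nonlinear analysis}\label{sec:non}
\subsection{A priori estimates}
In this subsection $\Om=1$, and $u$ is the solution of Lemma \ref{lem:local} with a nonzero datum $u_0\in H^\infty$. Implicit constants depend only on $s_0$. Put
\[
\eps=\n{u_0}_{\X_1},\qquad w_N=\frac{N^{3/2}}{(1+N^2)^{1/2}},
\]
and define the frequency envelope
\[
c_N=\sup_K\min\Big\{\Big(\frac KN\Big)^{\frac14},\Big(\frac KN\Big)^{s_0+1}\Big\}\n{P_Ku_0}_{L^2}.
\]
It satisfies $\|P_Nu_0\|_{L^2}\le c_N$ and
\begin{equation}\label{eq:env}
w_Nc_N\le\eps,\qquad (K/N)^{s_0+1}c_K\le c_N\le(K/N)^{\frac14}c_K\quad\text{for }K\le N .
\end{equation}
Here we used that $w_N/N^{1/2}$ increases and $w_N/N^{3/2}$ decreases. By Young's inequality for sequences,
\begin{equation}\label{eq:envHs}
\sum_NN^{2s}c_N^2\lesssim\n{u_0}_{\dH^s}^2,\qquad 1/2\le s\le s_0 .
\end{equation}

\begin{prop}\label{prop:apriori}
There is $\eps_0=\eps_0(s_0)>0$ such that, if $\eps\le\eps_0$, then $T^*=\infty$ and
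\begin{equation}\label{eq:goal}
\n{u_N}_{L^\infty(0,T;L^2)}+N\nT{u_N}\lesssim c_N\qquad\text{for all $N$ and all }T<T^*.
\end{equation}
\end{prop}

We prove this by a bootstrap argument for bilinear norms. Let $\gamma=10^{-3}$ and $Q(f,g)=\PP(f\cdot\nabla g+g\cdot\nabla f)$. For $T<T^*$, let $B(T)$ be the least constant $B$ such that
\begin{align}
\nT{u_M^h\cdot\nabla u_N}&\le B(1+M|h|)\,N\,(N/M)^\gamma w_Mc_Mc_N, \label{B1}\\
\nT{u_N\cdot\nabla u_M}&\le BM\,(N/M)^\gamma w_Mc_Mc_N \label{B2}
\end{align}
for all $M\le N/8$ and $h\in\R^3$, and
\begin{equation}\label{B3}
\nT{P_JQ(u_M,u_N)}\le BJ^{\frac78}N^{\frac18}w_Mc_Mc_N
\end{equation}
for all $N/4\le M\le N$ and all $J$.

On a compact subinterval of $[0,T^*)$, the smoothness of $u$ and \eqref{eq:env} give $\|u_N(t)\|_{L^2}\le C_u(1+N)^{-1}c_N$. By the Bernstein inequality, \eqref{B1}--\eqref{B3} then hold on any part of length $\tau$ of that subinterval, with the constant $C_u'\tau^{1/2}$. Hence $B$ is finite and continuous, and $B(0)=0$.

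The first lemma bounds frequency-localized pieces of $u$ in the spaces of Section \ref{sec:lin}.

\begin{lemm}\label{lem:pieces}
Assume that $B(T)\eps\le1$. Let $L\le K/64$, and let $\{m_\alpha\}$ be a finite family of smooth matrix-valued symbols supported in $\{K/2\le|\xi|\le2K\}$. Suppose that $m_\alpha=m_\alpha\Pi_\sigma$ and that, for some $A>0$,
\[
\sum_\alpha|m_\alpha(\xi)|^2\le A^2,\qquad\sum_\alpha\int|y||\check m_\alpha(y)|\,dy\le\frac AL .
\]
Then
\[
\Big(\sum_\alpha\n{m_\alpha(D)u}_{Z(K,\sigma,u_{\le L})}^2\Big)^{\frac12}\lesssim A\,(K/L)^\gamma c_K .
\]
\end{lemm}
\begin{proof}
The initial values contribute $O(Ac_K)$. Let $W=u_{\le L}$. By \eqref{eq:helical},
\[
(\partial_t+i\omega_\sigma(D)+W\cdot\nabla-\Delta)m_\alpha(D)u=-m_\alpha(D)\PP(u_{>L}\cdot\nabla u)-[m_\alpha(D),W\cdot\nabla]u .
\]

For the first term, the Plancherel theorem reduces the estimate to
\[
\nT{P_J\PP(u_{>L}\cdot\nabla u)}\lesssim(K/L)^\gamma Kc_K,\qquad K/2\le J\le2K.
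\]
We expand the product into the terms $u_M\cdot\nabla u_N$ with $M>L$, and we use $Bw_Hc_H\le1$ for all $H$. There are three cases.
\begin{itemize}
\item If $M\le N/8$, only $N\simeq K$ contributes. By \eqref{B1}, the sum is at most $C\sum_{M>L}(K/M)^\gamma Kc_K$.
\item If $N\le M/8$, only $M\simeq K$ contributes. By \eqref{B2}, the sum is at most $C\sum_{N\lesssim K}N(K/N)^\gamma c_K$.
\item In the remaining terms, only $\min\{M,N\}\ge K/40>L$ contributes. So they combine into the symmetric expressions $Q(u_M,u_N)$. By \eqref{B3} and \eqref{eq:env}, their sum is at most $C\sum_{N\gtrsim K}K^{7/8}N^{1/8}c_N\lesssim Kc_K$.
\end{itemize}
All three bounds are acceptable.

In the commutator we may replace $u$ by $\widetilde u=\sum_{K/4\le N\le4K}u_N$. Then
\[
[m_\alpha(D),W\cdot\nabla]\widetilde u(x)=\int\check m_\alpha(y)\,\big((W-W^y)\cdot\nabla\widetilde u\big)(x-y)\,dy .
\]
Let $k_H$ be the kernel of $\widetilde\phi(D/H)$. We have
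\[
u_H-u_H^y=\int\big(k_H(h)-k_H(h-y)\big)u_H^h\,dh
\]
and
\[
\int|k_H(h)-k_H(h-y)|(1+H|h|)\,dh\lesssim H|y| .
\]
The last bound follows from the mean value theorem if $H|y|\le1$, and from the triangle inequality otherwise. Hence \eqref{B1} gives
\[
\nT{(W-W^y)\cdot\nabla\widetilde u}\lesssim|y|\sum_{H\le L}H(K/H)^\gamma Kc_K\lesssim|y|L(K/L)^\gamma Kc_K .
\]
Integrating against $|\check m_\alpha(y)|$ and summing over $\alpha$ completes the proof.
\end{proof}

Take the single symbol $\phi(\xi/K)\Pi_\sigma(\xi)$ and $L=K/64$. Lemma \ref{lem:pieces} and \eqref{eq:energy} then show that \eqref{eq:goal} holds on $[0,T]$ whenever $B(T)\eps\le1$. In that case the Bernstein inequality also gives
\begin{equation}\label{eq:Linf}
\n{u_H}_{L^\infty_{t,x}}+H^{-1}\n{\nabla u_H}_{L^\infty_{t,x}}\lesssim\eps,\qquad H\le1 .
\end{equation}

\begin{lemm}\label{lem:improve}
There are constants $\eps_1,C_*>0$, depending only on $s_0$, such that $\eps\le\eps_1$ and $B(T)\eps\le1$ imply $B(T)\le C_*$.
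\end{lemm}
\begin{proof}
{\it Step 1. Reduction to low frequencies.}
By \eqref{eq:goal} and the Bernstein inequality, for $j,k\in\{0,1\}$,
\[
\nT{\,|\nabla^ju_M^h||\nabla^ku_N|\,}\lesssim M^jN^k\,\frac{M^{3/2}}{N}\,c_Mc_N .
\]
For divergence-free fields we have
\begin{equation}\label{eq:divform}
\n{P_JQ(f,g)}_{L^2}\lesssim J\n{\,|f||g|\,}_{L^2},
\end{equation}
and $\min\{J,N\}\le J^{7/8}N^{1/8}$. If $N>1$, then $M^{3/2}/N\lesssim w_M$, and \eqref{B1}--\eqref{B3} follow with a bounded constant. If $N\le1$ and $|h|>M^{-2}$, then $1/N\le M|h|$, and \eqref{B1} follows in the same way. We may therefore assume that
\[
M\le N\le1,\qquad |h|\le M^{-2},
\]
so that $w_M\simeq M^{3/2}$.

\smallskip\noindent
{\it Step 2. The estimate for one layer.}
Fix $\sigma,\sigma'$ and apply Lemma \ref{lem:whitney}. Put
\[
f_\alpha=p_\alpha(D)\Pi_\sigma u,\qquad g_\alpha=q_\alpha(D)\Pi_{\sigma'}u .
\]
By part (1) of that lemma and dominated convergence on the Fourier side, each bilinear expression in \eqref{B1}--\eqref{B3} is the sum over $\sigma,\sigma',\rho,\alpha$ of the same expression in $(f_\alpha,g_\alpha)$.

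Fix $\rho$, and let $\alpha$ range over a subset of $\mathcal A_\rho$. Let $n_\alpha$ and $n'_\alpha$ be regular at frequencies $M$ and $N$, uniformly in $\alpha$. Suppose that, for some $\tau,\tau'\in[\kappa,1]$,
\[
|n_\alpha\Pi_\sigma|\lesssim\tau\ \text{ on }\supp p_\alpha,\qquad |n'_\alpha\Pi_{\sigma'}|\lesssim\tau'\ \text{ on }\supp q_\alpha .
\]
We claim that
\begin{equation}\label{eq:layer}
\sum_\alpha\nT{\,|n_\alpha(D)f_\alpha^h|\,|n'_\alpha(D)g_\alpha|\,}\lesssim\tau\tau'\kappa^{-15\gamma}\theta^{-\gamma}M^{\frac32}c_Mc_N .
\end{equation}

Set $L=\kappa^7\theta M/64$ and $L'=\kappa^7N/64$. By part (3) of Lemma \ref{lem:whitney} and $\#\mathcal A_\rho\lesssim\kappa^{-3}$,
\[
\sum_\alpha\int|y||(n_\alpha\Pi_\sigma p_\alpha)^\vee|\,dy\lesssim\frac\kappa L,\qquad\sum_\alpha\int|y||(n'_\alpha\Pi_{\sigma'}q_\alpha)^\vee|\,dy\lesssim\frac\kappa{L'} .
\]
So Lemma \ref{lem:pieces} applies with $A\simeq\tau$ and $A\simeq\tau'$. With $W=(u_{\le L})^h$ and $W'=u_{\le L'}$, it gives
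\begin{align*}
\Big(\sum_\alpha\n{n_\alpha(D)f_\alpha^h}_{Z(M,\sigma,W)}^2\Big)^{\frac12}&\lesssim\tau\kappa^{-7\gamma}\theta^{-\gamma}c_M,\\
\Big(\sum_\alpha\n{n'_\alpha(D)g_\alpha}_{Z(N,\sigma',W')}^2\Big)^{\frac12}&\lesssim\tau'\kappa^{-7\gamma}c_N .
\end{align*}

It remains to check \eqref{eq:drift}. Since $M^2\le L/L'\le1$, there are $O(\log(3/M))$ dyadic numbers between $L$ and $L'$. By \eqref{eq:Linf} and $|h|\le M^{-2}$,
\begin{align*}
|W(t,x)-W'(t,y)|&\lesssim\eps\log\frac3M+\eps\sum_{H\le1}\min\{1,H|x+h-y|\}\\
&\lesssim\eps\Big(\log\frac3M+M^6|x-y|\Big).
\end{align*}
In the last line we split the sum at $H=M^6$. Thus \eqref{eq:drift} holds if $\eps_1$ is small. Now \eqref{eq:layer} follows from Theorem \ref{thm:bil}, the Cauchy--Schwarz inequality in $\alpha$, and $\log(3/\kappa)\lesssim\kappa^{-\gamma}$.

\smallskip\noindent
{\it Step 3. The null structure.}
Put $Y_\rho=\kappa^{-15\gamma}\theta^{-\gamma}M^{3/2}c_Mc_N$. Suppose first that $\kappa\le\kappa_0$.

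For indices of type (A), we write
\[
f\cdot\nabla g=f_\h\cdot\nabla_\h g+f_3\partial_3g
\]
and use $|e_3^{\mathsf T}\Pi_\sigma(\xi)|\le|\PP(\xi)e_3|=|\xi_\h|/|\xi|$. In each term one factor carries a symbol of relative size $O(\kappa^{1/4})$. The same is true for $g\cdot\nabla f$. So \eqref{eq:layer} gives
\begin{equation}\label{eq:typeA}
\sum_\alpha\Big(N^{-1}\nT{f_\alpha^h\cdot\nabla g_\alpha}+M^{-1}\nT{g_\alpha\cdot\nabla f_\alpha}\Big)\lesssim\kappa^{\frac14}Y_\rho ,
\end{equation}
where the sum is over the indices of type (A). If $\kappa>\kappa_0$, then \eqref{eq:typeA} holds for the sum over all of $\mathcal A_\rho$, by \eqref{eq:layer} with $\tau=\tau'=1$.

For indices of type (B), we use the identities
\[
f\cdot\nabla g+g\cdot\nabla f=\nabla(f\cdot g)-f\times\curl g-g\times\curl f,\qquad f\times g+g\times f=0 .
\]
They give
\[
Q(f_\alpha,g_\alpha)=-\PP\big(f_\alpha\times(\sigma'|D|-\mu_\alpha)g_\alpha+g_\alpha\times(\sigma|D|-\mu_\alpha)f_\alpha\big).
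\]
Here $M\simeq N$ and $|\mu_\alpha|\lesssim N$. So the symbols $(\sigma|\xi|-\mu_\alpha)/N$ and $(\sigma'|\eta|-\mu_\alpha)/N$ are regular, and they are $O(\kappa^{1/2})$ on the relevant supports. By \eqref{eq:layer} and \eqref{eq:typeA}, for every $\rho$,
\begin{equation}\label{eq:typeB}
\sum_{\alpha\in\mathcal A_\rho}\nT{Q(f_\alpha,g_\alpha)}\lesssim N\kappa^{\frac14}Y_\rho .
\end{equation}

\smallskip\noindent
{\it Step 4. Summation over the layers.}
Let $M\le N/8$. Then type (B) does not occur, and we only need to sum \eqref{eq:typeA}. We have
\[
\sum_{\rho\le1/M}\kappa^{\frac14-15\gamma}\theta^{-\gamma}=\Big(\frac NM\Big)^\gamma\sum_{\rho\le1/N}(\rho N)^{\frac14-15\gamma}+\sum_{1/N<\rho\le1/M}(\rho M)^{-\gamma}\lesssim\Big(\frac NM\Big)^\gamma .
\]
This proves \eqref{B1} and \eqref{B2} with a bounded constant.

Let $N/4\le M\le N$. Then $\theta\simeq1$, and $\kappa=1$ for at most three values of $\rho$. We combine \eqref{eq:typeB} with the bound that follows from \eqref{eq:divform} and \eqref{eq:layer}:
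\[
\sum_{\alpha\in\mathcal A_\rho}\nT{P_JQ(f_\alpha,g_\alpha)}\lesssim\min\{J,N\kappa^{\frac14}\}Y_\rho\lesssim J^{\frac78}N^{\frac18}\kappa^{\frac1{32}-15\gamma}M^{\frac32}c_Mc_N .
\]
Since $15\gamma<1/32$, the sum over $\rho$ converges. This proves \eqref{B3} with a bounded constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\eps_0=\min\{\eps_1,(2C_*)^{-1}\}$. By Lemma \ref{lem:improve}, $B(T)\le2C_*$ implies $B(T)\le C_*$. Since $B$ is continuous and $B(0)=0$, we have $B\le C_*$ on $[0,T^*)$. Hence \eqref{eq:goal} holds for all $T<T^*$. By \eqref{eq:envHs} with $s=1$, the solution is bounded in $\dH^1$, and Lemma \ref{lem:local} gives $T^*=\infty$.
\end{proof}

\subsection{Global existence}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sob}]
The reflection $x_1\mapsto-x_1$ changes the sign of $\Om$. The scaling \eqref{eq:scaling} preserves the form of \eqref{eq:Hs} and changes the norm of $\X_\Om$ by a bounded factor. So we may assume $\Om=1$.

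Let $u_0^n=\mathbf 1_{\{1/n\le|D|\le n\}}u_0\in H^\infty$. Then $\|P_Ku_0^n\|_{L^2}\le\|P_Ku_0\|_{L^2}$ for every $K$. By Proposition \ref{prop:apriori}, the corresponding solutions $u^n$ are global and satisfy \eqref{eq:goal} with the envelope of $u_0$. In particular they are bounded in
\[
E_T=C([0,T];\dH^r)\cap L^2(0,T;\dH^{r+1}),
\]
uniformly in $n$ and $T$.

Let $u,u'\in E_T$ be two solutions, and let $d=u-u'$. Put $\vartheta=3/4-r/2\in(0,1/2]$ and $q=r+\vartheta$, so that $q<3/2$ and $2q-3/2=r$. Lemma \ref{lem:prod} and interpolation give
\[
\frac d{dt}\n d_{\dH^r}^2+2\n d_{\dH^{r+1}}^2\le C_r\big(\n u_{\dH^q}+\n{u'}_{\dH^q}\big)\n d_{\dH^r}^{1-\vartheta}\n d_{\dH^{r+1}}^{1+\vartheta}.
\]
By Young's inequality,
\[
\frac d{dt}\n d_{\dH^r}^2+\n d_{\dH^{r+1}}^2\le C_r\big(\n u_{\dH^q}+\n{u'}_{\dH^q}\big)^{\frac2{1-\vartheta}}\n d_{\dH^r}^2 .
\]
We have $E_T\subset L^{2/\vartheta}(0,T;\dH^q)$ and $2/(1-\vartheta)\le4\le2/\vartheta$. So the Gronwall inequality applies. It proves uniqueness, and it shows that $(u^n)$ is a Cauchy sequence in $E_T$ for every $T$. By Lemma \ref{lem:prod}, the products $u^n\otimes u^n$ converge in $L^2(0,T;\dH^r)$, so the limit $u$ solves \eqref{eq:NSC}. The bound \eqref{eq:goal} passes to the limit. Together with \eqref{eq:env} and \eqref{eq:envHs}, it gives the estimates of Theorem \ref{thm:main}.

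For $1/2\le s\le3/2$ we have $(|\Om|+N^2)^{1/2}\ge|\Om|^{\frac12(s-\frac12)}N^{\frac32-s}$. Therefore
\[
\n{u_0}_{\X_\Om}\le2^{\frac32}|\Om|^{-\frac12(s-\frac12)}\n{u_0}_{\dH^s}.
\]
Theorem \ref{thm:sob} now follows from Theorem \ref{thm:main} with $s_0=2$, where we take $r=s$ if $s<3/2$.
\end{proof}

\subsection{Sharpness of the threshold}
It is convenient to allow a small viscosity:
\begin{equation}\label{eq:nu}
\partial_tu-\nu\Delta u+\Om'e_3\times u+u\cdot\nabla u+\nabla P=0,\qquad\div u=0 .
\end{equation}
The next proposition produces growth in a vortex column of radius $O(1)$ and height $O(\ell)$.

\begin{prop}\label{prop:column}
For $s\ge1$ there is a constant $C_s\ge1$ with the following property. For every $G\ge1$ there are $T>0$, $\nu>0$ and $\ell_0\ge1$ such that, for all $\Om'\ge0$ and $\ell\ge\ell_0(1+\Om')$, the system \eqref{eq:nu} has a solution $u\in C^1([0,T];H^\infty)$ with $0\ne u(0)\in C_c^\infty$ and
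\[
\n{u(0)}_{H^s}\le C_s\ell^{\frac12},\qquad\n{u(T)}_{\dH^s}\ge G\ell^{\frac12}.
\]
\end{prop}
\begin{proof}
Write $u(t,x)=U(t,x_\h,z)$ with $z=x_3/\ell$. Then $U$ solves \eqref{eq:nu} with $\nabla$ replaced by $\nabla_\ell=(\nabla_\h,\ell^{-1}\partial_z)$. Norms of functions of $(x_\h,z)$ are taken in these variables. Let $(r,\varphi)$ be polar coordinates for $x_\h$, and let $x^\perp=(-x_2,x_1,0)$. Fix a nonzero real function $a=a(r,z)$ in $C_c^\infty((0,\infty)\times\R)$, and define
\begin{align*}
b&=a\cos(\varphi-ta),\\
U^{\rm app}&=\Big(a-\ell^{-1}\partial_z\big[a\sin(\varphi-ta)\big]\Big)x^\perp+b\,e_3,\\
P^{\rm app}&=-\int_r^\infty(a^2+\Om'a)(r',z)\,r'\,dr' .
\end{align*}
These functions are smooth and are supported in a fixed compact set. Since $x^\perp\cdot\nabla=\partial_\varphi$, we have $\nabla_\ell\cdot U^{\rm app}=0$ and
\[
\partial_tb+ax^\perp\cdot\nabla b=0,\qquad ax^\perp\cdot\nabla(ax^\perp)+\Om'e_3\times ax^\perp+(\nabla_\h P^{\rm app},0)=0 .
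\]
Thus every term in the residual of $(U^{\rm app},P^{\rm app})$ contains a factor $\nu$, $\ell^{-1}$ or $\Om'\ell^{-1}$. Fix an integer $k\ge\max\{3,s\}$. On $[0,T]$, the residual has $H^k$ norm at most $C_T\varrho$, where
\[
\varrho=\nu+(1+\Om')/\ell .
\]

Let $U$ be the solution with $U(0)=U^{\rm app}(0)$, and let $d=U-U^{\rm app}$. In the $H^k$ energy estimate for $d$, the pressure and the Coriolis term vanish, and the viscous term has a favorable sign. The usual commutator estimates are uniform for $\ell\ge1$. Hence
\[
\frac d{dt}\n d_{H^k}\le C_T\big(\n d_{H^k}+\n d_{H^k}^2+\varrho\big),\qquad d(0)=0,
\]
with $C_T$ independent of $\nu$, $\Om'$ and $\ell$. If $\varrho$ is small in terms of $T$, it follows from this and Lemma \ref{lem:local} that the solution exists on $[0,T]$ and that $\|d(T)\|_{H^k}\le1$.

The norm $\|b(t)\|_{L^2}$ does not depend on $t$, while
\[
\n{\partial_rb(T)}_{L^2}^2=\pi\iint(1+T^2a^2)(\partial_ra)^2\,r\,drdz\ge cT^2 .
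\]
By interpolation, $\||\nabla_\h|^sb(T)\|_{L^2}\ge c_sT^s$. Therefore
\[
\n{u(T)}_{\dH^s}\ge\ell^{\frac12}\n{|\nabla_\h|^sU_3(T)}_{L^2}\ge\ell^{\frac12}(c_sT^s-1).
\]
Also $\|u(0)\|_{H^s}\le\ell^{1/2}\|U^{\rm app}(0)\|_{H^k}\le C_s\ell^{1/2}$. We first choose $T$ with $c_sT^s-1\ge G$, and then choose $\nu$ and $\ell_0^{-1}$ small in terms of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By reflection we may assume $\Om>0$. Let $\lambda>0$, and let $u$ solve \eqref{eq:nu} with $\Om'=\nu\Om\lambda^{-2}$. Then
\[
\widetilde u(t,x)=\frac\lambda\nu\,u\Big(\frac{\lambda^2t}\nu,\lambda x\Big)
\]
solves \eqref{eq:NSC}, and at corresponding times $\|\widetilde u\|_{\dH^s}=\nu^{-1}\lambda^{s-1/2}\|u\|_{\dH^s}$.

For (1), apply Proposition \ref{prop:column} with $G=C_s\delta^{-2}$, and set
\[
\ell=(\delta\nu/C_s)^2\lambda^{1-2s}.
\]
Since $2s-1>2$, we have $\ell\ge\ell_0(1+\nu\Om\lambda^{-2})$ for small $\lambda$. Then $\|\widetilde u(0)\|_{\dH^s}\le\delta$ and $\|\widetilde u(\nu T/\lambda^2)\|_{\dH^s}\ge\delta^{-1}$.

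For (2), apply Proposition \ref{prop:column} with $C_sG$ in place of $G$, and take $\lambda=1$ and $\ell=\ell_0(1+\nu\Om)$. For $\Om\ge1$ we obtain
\[
\n{\widetilde u(0)}_{H^s}\le C_s\nu^{-1}\ell^{\frac12}\le C(s,G)\,\Om^{\frac12},
\]
and
\[
\n{\widetilde u(\nu T)}_{\dH^s}\ge GC_s\nu^{-1}\ell^{\frac12}\ge G\n{\widetilde u(0)}_{H^s}.\qedhere
\]
\end{proof}

\end{document}
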